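# Gravitational wave bounds on leptogenesis for an arbitrary inflaton decay law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine what the inflationary gravitational wave (GW) spectrum implies for leptogenesis during reheating when the inflaton decay rate is unknown. Within the standard Boltzmann equations for decays and inverse decays, the efficiency of thermal leptogenesis obeys $\kappa\le\min\{\tau^2,1,3/(2\tau)\}$ for every history of entropy release, where $\tau$ is an explicit integral over the GW spectrum. The first bound is asymptotically attained, and the power in the last cannot be improved. For a minimum $V\propto\phi^n$, the break frequency of the spectrum bounds the right handed neutrino (RHN) mass from below if $4<n<10$ and from above if $n>10$. If the equation of state never exceeds $2/3$, hierarchical thermal leptogenesis limits the GW peak to $\Omega_{\rm GW}h^2\lesssim3\times10^{-8}\,(\tilde m/0.05\,{\rm eV})^{8/5}$ for any RHN mass, where $\tilde m$ is the effective neutrino mass. Leptogenesis from inflaton decay with a small Yukawa coupling instead requires a minimum blue tilt. We also give a weaker bound that survives a temperature dependent CP asymmetry and additional washout.

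## 1 Introduction

The cosmic microwave background fixes the baryon-to-entropy ratio of the Universe at $Y_B^0\simeq8.75\times10^{-11}$ [1], a value that the Standard Model (SM) does not explain. In leptogenesis [2], the RHNs of the Type-I seesaw decay into a lepton asymmetry, which sphalerons partly convert into baryons [3]. For hierarchical RHNs produced thermally, the lightest one must weigh at least about $10^9$ GeV [4, 5]. Leptogenesis may therefore have occurred during reheating [6], at energies that no laboratory can reach.

Tensor perturbations from inflation record the expansion rate of that epoch. In particular, a phase stiffer than radiation tilts their spectrum blue [7, 8]. Barman, Basu, Borah, Chakraborty and Roshan [9] proposed this tilt as a probe of leptogenesis and of freeze-in dark matter (DM). They solved the Boltzmann equations for $n=2,4,6$, with bosonic or fermionic inflaton decay, and displayed benchmark points that give both the observed asymmetry and a blue spectrum. Such scenarios have since been extended to reheating temperatures below the electroweak scale [10, 11]. Leptogenesis in a stiff background with conserved entropy has been studied analytically [12, 13] and numerically [14, 15], in the last case together with the GW signal. Other links between inflationary GWs and leptogenesis arise from RHN domination [16] and from gravitational RHN production [17].

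These studies each adopt a particular law for the production of radiation. This limits their use as a test. GWs measure the total energy density, whereas leptogenesis depends on the temperature of the bath, which is a subdominant component during reheating. Very different thermal histories thus share the same spectrum.

In this work we bound the asymmetry over all of those histories at once. To our knowledge, the following results are new:

- (a) an upper bound on the thermal efficiency that depends on the cosmology only through the GW spectrum, and is optimal in weak washout;
- (b) the resulting limits on the RHN mass, the break frequency and the GW peak;
- (c) a lower bound on the spectrum when inflaton decay supplies the asymmetry, valid for all RHN masses.

We use the leptogenesis equations of Ref. [9], without the inflaton-mediated scatterings that were found there to be subdominant. We do not revisit DM, whose yield contains a free scale and does not affect the asymmetry.

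Sec. 2 fixes the set-up. The bounds on the asymmetry are derived in Sec. 3 and translated into GW observables in Sec. 4. We conclude in Sec. 5.

## 2 The set-up

We consider the Type-I seesaw with Yukawa matrix $y_N$. The lightest RHN has mass $M$, and the heavier ones enter only through its CP asymmetry $\epsilon$. For a hierarchical spectrum [4],

$$|\epsilon|\le\hat\epsilon M,\qquad \hat\epsilon=\frac{3m_3}{8\pi v^2}\simeq9.9\times10^{-17}\ {\rm GeV}^{-1},\tag{2.1}$$

with $v=246$ GeV and $m_3=0.05$ eV. The RHN width and decay parameter are

$$\Gamma=\frac{\tilde mM^2}{4\pi v^2},\qquad K=\frac{\Gamma}{H_R(M)}=\frac{\tilde m}{1.07\times10^{-3}\ {\rm eV}}.\tag{2.2}$$

Here $\tilde m=(y_N^\dagger y_N)_{11}v^2/(2M)$, and $H_R(T)$ is the Hubble rate of a radiation dominated Universe with $g_\star=106.75$.

### 2.1 Inflaton dynamics during reheating

Inflation ends at scale factor $a_I$, with Hubble rate $H_I$. For a minimum $V\propto\phi^n$, the inflaton has equation of state $w_\phi=(n-2)/(n+2)$ and mass $m_\phi\propto\rho_\phi^{(n-2)/2n}$ [18]. Since decays can only reduce $\rho_\phi$,

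$$\rho_\phi\le3M_P^2H_I^2\left(\frac{a_I}{a}\right)^{\frac{6n}{n+2}},\qquad m_\phi\le m_I\left(\frac{a_I}{a}\right)^{\frac{3(n-2)}{n+2}},\tag{2.3}$$

where $m_I=m_\phi(a_I)$ and $M_P$ is the reduced Planck mass.

We leave the decay rate into SM particles arbitrary, and assume only the following.

- The bath is thermal, and its comoving entropy $S=sa^3$ never decreases. This neglects the small entropy that inverse decays remove from the bath.
- The total equation of state satisfies $-1/3\le w\le1$ after inflation.
- The RHN abundance and the asymmetry vanish at $a_I$, and the RHNs decay while sphalerons are active.

Let $S_f$ be the final entropy. We define a reference temperature $\bar T\propto1/a$ by $s(\bar T)a^3=S_f$, with $g_\star$ held fixed, and set

$$\Delta=\frac{S}{S_f},\qquad x=\frac M{\bar T},\qquad z=\frac MT=\lambda x,\qquad\lambda=\Delta^{-1/3}\ge1.\tag{2.4}$$

The decay law enters through the non-decreasing function $\Delta(t)$. The expansion history enters through

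$$B(a)=\frac{H^2}{H_R(\bar T)^2}\propto a^4H^2,\qquad\frac{d\ln B}{d\ln a}=1-3w.\tag{2.5}$$

We will see in Sec. 4 that $B$ is the enhancement of the GW spectrum. A subscript $I$ denotes a value at $a_I$. Defining $T_I$ by $H_R(T_I)=H_I$, we have $\bar T_I=T_IB_I^{-1/4}$.

## 3 Leptogenesis during reheating

The number densities evolve according to [5, 9]

$$\begin{aligned}\dot n_N+3Hn_N&=-D\,(n_N-n_N^{\rm eq})+\mathcal R,\\ \dot n_{B-L}+3Hn_{B-L}&=-\epsilon D\,(n_N-n_N^{\rm eq})-cW\,n_{B-L},\end{aligned}\tag{3.1}$$

where $\mathcal R\ge0$ is the rate of RHN production by the inflaton, and

$$D=\Gamma\frac{K_1(z)}{K_2(z)},\qquad W(z)=\frac\Gamma4z^2K_1(z).\tag{3.2}$$

The constant $c\in(0,1]$ normalizes the washout. The usual one-flavour treatment has $c=1$, while summing $n_\ell^{\rm eq}$ over three flavours, as in Ref. [9], gives $c=1/3$.

Let $Y_0=45/(\pi^4g_\star)\simeq4.33\times10^{-3}$ be the relativistic RHN yield. We rescale the variables as

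$$a^3n_N=Y_0S_fN,\qquad a^3n_{B-L}=-\epsilon Y_0S_fL,\qquad a^3\mathcal R=Y_0S_fJ.$$

Then $N_{\rm eq}=\Delta\,q(z)$, with $q=z^2K_2(z)/2\le1$ and $Dq=2W$. The efficiency $\kappa=L(\infty)$ includes all entropy dilution, and $|Y_B|=\frac{28}{79}|\epsilon|Y_0\kappa$. By Eq. (2.1), the observed asymmetry requires

$$M\kappa\ge M_0\equiv\frac{79\,Y_B^0}{28\,\hat\epsilon\,Y_0}\simeq5.8\times10^8\ {\rm GeV}.\tag{3.3}$$

The source term for $L$ changes sign, which makes it difficult to bound directly. The combination $X=N+L$ avoids this problem:

$$\dot N=D\,(N_{\rm eq}-N)+J,\qquad\dot X=cW\,(N-X)+J.\tag{3.4}$$

All RHNs eventually decay, so $\kappa=X(\infty)$. Define

$$u(t)=c\int_t^\infty W\,dt',\qquad G(t)=\int_t^\infty dt'\,cW(t')\,e^{-u(t')-\int_t^{t'}D},\qquad F=e^{-u}+G.\tag{3.5}$$

The second of Eqs. (3.4) gives $\kappa=\int(J+cWN)e^{-u}dt$. Inserting the solution of the first, we find $\kappa=\kappa_{\rm th}+\kappa_\phi$, with

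$$\kappa_{\rm th}=\int DN_{\rm eq}\,G\,dt=\int N_{\rm eq}\,dF,\qquad\kappa_\phi=\int JF\,dt.\tag{3.6}$$

The second form of $\kappa_{\rm th}$ follows from $\dot G=DG-cWe^{-u}$, which gives $\dot F=DG\ge0$. Since $0\le G\le1-e^{-u}$, the function $F$ is positive and increases to one. It is the efficiency of an RHN injected at time $t$.

### 3.1 Production from the bath

Consider the optical depth that inverse decays would have if the bath followed the reference temperature,

$$\tau=\int_{t_I}^\infty W(x)\,dt=\frac K4\int_{x_I}^\infty\frac{x^3K_1(x)}{\sqrt{B(x)}}\,dx.\tag{3.7}$$

It depends on the expansion history but not on $\Delta(t)$. Our main result is that, for every decay law,

$$\boxed{\ 0\le\kappa_{\rm th}\le\min\left\{c\,\tau^2,\ 1,\ \frac{3}{2c\,\tau}\right\}.\ }\tag{3.8}$$

Positivity and the middle bound follow from Eq. (3.6) and $0\le N_{\rm eq}\le1$. We now derive the other two, each of which holds for all $\tau$.

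**Weak washout bound.** Drop the exponential in $G$ and use $DN_{\rm eq}=2\Delta W$. For $t<t'$, monotonicity of the entropy gives $\Delta(t)\le\sqrt{\Delta(t)\Delta(t')}$. Hence

$$\kappa_{\rm th}\le2c\iint_{t<t'}\Delta(t)\,W(t)\,W(t')\,dt\,dt'\le c\left(\int\sqrt\Delta\,W\,dt\right)^2.\tag{3.9}$$

The function $zK_1(z)$ decreases, because its derivative is $-zK_0(z)$. Thus $W(\lambda x)\le\lambda W(x)$, and

$$\sqrt\Delta\,W(z)=\lambda^{-3/2}W(\lambda x)\le\lambda^{-1/2}W(x)\le W(x).\tag{3.10}$$

This proves $\kappa_{\rm th}\le c\tau^2$.

**Strong washout bound.** The bath cannot cool faster than $1/a$. A large equilibrium abundance at one time therefore implies a large amount of washout afterwards. To quantify this, regard $H$ as a function of $x$ and define

$$U(z)=\int_z^\infty\frac{W(x)}{xH(x)}\,dx,\qquad U(x_I)=\tau.$$

Fix a time $t$, with values $z$, $\lambda$ and $\Delta$. For each $Z\ge z$, let $t_Z$ be the first subsequent time at which $M/T=Z$. Because $d\ln(M/T)\le H\,dt$, we have $dt_Z\ge d\ln Z/H(t_Z)$.

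At that time $x=Z/\lambda'$ for some $1\le\lambda'\le\lambda$. The condition $w\le1$ makes $x^3H$ non-decreasing, so $H(t_Z)\le\lambda^3H(x=Z)$. Keeping only the times $t_Z$ in the integral for $u$, we obtain

$$u(t)\ge c\,\Delta\,U(z).\tag{3.11}$$

Next, $q(z)=\frac12\int_z^\infty x^2K_1(x)\,dx$. The ratio of this integrand to that of $U$ is $2xH/\Gamma$, which is non-increasing for $w\ge-1/3$. The ratio $q/U$ is then also non-increasing. Since $z\ge x_I$, it follows that $q(z)/U(z)\le q(x_I)/\tau\le1/\tau$. Together with Eq. (3.11), this gives

$$N_{\rm eq}(t)\le\frac{u(t)}{c\,\tau}.\tag{3.12}$$

Finally, $D\ge2cW$ implies

$$G\le\int_0^ue^{-u'}e^{-2(u-u')}du'=e^{-u}-e^{-2u},$$

so that $F\le2e^{-u}-e^{-2u}$. Inserting Eq. (3.12) into Eq. (3.6) and integrating by parts,

$$\kappa_{\rm th}\le\frac1{c\tau}\int u\,dF\le\frac1{c\tau}\int_0^\infty\left(2e^{-u}-e^{-2u}\right)du=\frac3{2c\tau}.\tag{3.13}$$

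This completes the derivation of Eq. (3.8).

For $B=1$ and $x_I\to0$, one has $\tau=3\pi K/8$. With $c=1$, the first bound is then $9\pi^2K^2/64$, the known weak washout efficiency of radiation domination [5]. The same quadratic suppression is known for kination [12]. Eq. (3.8) shows that no pattern of entropy release can overcome it.

Appendix A proves that $\kappa_{\rm th}/(c\tau^2)\to1$ as $K\to0$ when the radiation is produced promptly, in any background with $w\ge1/3$. It also constructs histories with $\kappa_{\rm th}\propto1/\tau$ at large $\tau$. We do not claim that the coefficient $3/2$ is optimal.

### 3.2 Production from inflaton decay

For $\phi\to NN$ we take, as in Ref. [9],

$$\mathcal R=(1+w_\phi)\frac{\Gamma_{\phi\to NN}}{m_\phi}\,\rho_\phi,\qquad\Gamma_{\phi\to NN}\le\frac{y_\phi^2\,m_\phi}{8\pi}\,\theta(m_\phi-2M).\tag{3.14}$$

These expressions define the effective coupling $y_\phi$. Let $n\ge4$, $\zeta=2M/m_I$ and $\sigma=2/(n-2)$. There is no production for $\zeta\ge1$. Otherwise, by Eq. (2.3), the channel closes no later than the scale factor $a_\star$ given by $(a_\star/a_I)^{6/(n+2)}=\zeta^{-\sigma}$.

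The Friedmann equation and Eq. (2.3) give

$$\frac{\rho_\phi}H\le M_P\sqrt{3\rho_\phi}\le3M_P^2H_I\left(\frac{a_I}a\right)^{\frac{3n}{n+2}}.$$

Using $F\le1$ in Eq. (3.6) and integrating up to $a_\star$, we find

$$M\,Y_0S_f\,\kappa_\phi\le\frac{n\,y_\phi^2}{16\pi}M_P^2H_I\,m_I\,a_I^3\left(\zeta^{1-\sigma}-\zeta\right).\tag{3.15}$$

The supremum of the last factor on $0<\zeta<1$ is $\sigma(1-\sigma)^{1/\sigma-1}$. The unknown entropy is fixed by the expansion history, since $a_I^3/S_f=1/s(\bar T_I)=B_I^{3/4}T_I/(4M_P^2H_I^2)$. For every RHN mass and every decay law into the SM, we therefore have

$$\boxed{\ M\kappa_\phi\le\frac{C_n}{64\pi Y_0}\,y_\phi^2\,m_I\,\frac{T_I}{H_I}\,B_I^{3/4},\ }\qquad C_n=n\sigma(1-\sigma)^{1/\sigma-1}.\tag{3.16}$$

The first values are $C_4=4$, $C_6=3/2$ and $C_8=32/27$. The kinematic shutoff, and the resulting insensitivity of the asymmetry to $M$ for $n=4$, were analyzed in Ref. [10].

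Eq. (3.3) requires the sum of $M$ times the upper bound (3.8) and the right-hand side of Eq. (3.16) to reach $M_0$. This is a necessary condition for the full system (3.1).

### 3.3 Corrections to the Boltzmann equations

The arguments above extend in three ways.

- **Scatterings.** Suppose that $D=\gamma/n_N^{\rm eq}$ and $W\propto\gamma/T^3$ arise from a general reaction density $\gamma(T)$, with the same $\epsilon$ in decays and scatterings [19]. At fixed $\bar T$, we have $\sqrt\Delta\,W\propto\gamma/T^{3/2}$. The bound $c\tau^2$, with $\tau=\int W(x)\,dt$, thus holds whenever $\gamma/T^{3/2}$ increases with $T$.

- **Flavour.** For independently evolving flavours with branching fractions $p_\alpha$, one has $c=p_\alpha$ and $|\epsilon_\alpha|\le\hat\epsilon M\sqrt{p_\alpha}$ [20]. Since $\sum_\alpha p_\alpha^{3/2}\le1$, the weak washout bound on $Y_B$ holds with $c=1$.

- **Temperature dependent CP violation and extra washout.** The quadratic bound relies on a cancellation between the asymmetries generated in RHN production and in RHN decay. Thermal and relativistic corrections can spoil this cancellation [6, 21].

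To treat the last case, let the CP asymmetry be $\vartheta(t)\,\epsilon$ with $0\le\vartheta\le1$, and let the washout rate be any non-negative function. For $J=0$, the final $L$ is the integral of $-\dot N$ with a weight between zero and one. The positive and negative parts of $\dot N$ have equal integrals, and the positive part is at most $2\Delta W$. By Eq. (3.10),

$$|\kappa_{\rm th}|\le2\int\Delta W\,dt\le2\tau.\tag{3.17}$$

This bound covers such corrections to the extent that a bounded CP asymmetry of fixed sign describes them.

## 4 Spectrum of inflationary gravitational waves

We take a scale invariant tensor spectrum $\mathcal P_T$ and use the horizon crossing formula of Ref. [9],

$$\Omega_{\rm GW}=\frac{\mathcal P_T}{24}\left(\frac k{a_0H_0}\right)^2\left(\frac{a_{\rm hc}}{a_0}\right)^2,\qquad k=a_{\rm hc}H(a_{\rm hc}).$$

In terms of Eq. (2.5), it reads

$$\Omega_{\rm GW}(f)=\Omega_0\,B(a_{\rm hc}),\qquad f=f_1\,\bar T\sqrt B\,\Big|_{a_{\rm hc}}.\tag{4.1}$$

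Here $f_1\simeq2.65\times10^{-8}$ Hz/GeV, and $\Omega_0h^2\simeq5.05\times10^{-17}(r/0.036)$ is the radiation era plateau, with $r$ the tensor-to-scalar ratio. For constant $w$ between $1/3$ and $1$, the exact mode functions change the amplitude by a factor between $1$ and $4/\pi$ [8]. Near the endpoint $f_{\max}=f(a_I)$, the formula gives only the envelope of the spectrum. The bounds stated in terms of $B$ do not depend on this approximation.

Writing $R=\Omega_{\rm GW}/\Omega_0$, Eq. (3.7) becomes an integral over the spectrum:

$$\tau=\frac K4\int^{f_{\max}}\frac{df}f\left(1-\frac12\frac{d\ln R}{d\ln f}\right)\frac{x^4K_1(x)}{\sqrt R},\qquad x=\frac{f_1M\sqrt R}f.\tag{4.2}$$

By Eqs. (3.3) and (3.8), thermal leptogenesis is possible only if

$$M\ge M_0,\qquad\sqrt{\frac{M_0}{cM}}\le\tau\le\frac{3M}{2cM_0}.\tag{4.3}$$

Since $\tau\propto\tilde m$, a given spectrum confines $\tilde m$ to a definite interval for each $M$.

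For the numbers below we set $c=1$, which is conservative for the weak washout bound. We also take $r=0.036$ [22] and the corresponding largest values $H_I=4.7\times10^{13}$ GeV and $T_I=5.8\times10^{15}$ GeV. We will need the moments

$$I(s)=\int_0^\infty x^sK_1(x)\,dx=2^{s-1}\,\Gamma\!\left(\tfrac s2\right)\Gamma\!\left(\tfrac s2+1\right).\tag{4.4}$$

### 4.1 The break frequency and the RHN mass

Let $n>4$ and $\delta=(n-4)/(n+2)$. Radiation, RHNs and inflaton fragments are all softer than the condensate, so $w\le w_\phi$ at all times. Eq. (2.5) then gives

$$B\ge\left(\frac{\bar T}{T_b}\right)^{2\delta},\qquad T_b\equiv T_I\,B_I^{-\frac14-\frac1{2\delta}}.\tag{4.5}$$

Equivalently, $R\ge(f/f_b)^{(n-4)/(n-1)}$ with $f_b=f_1T_b$. The break frequency $f_b$ is where the highest-frequency power law extrapolates to the plateau. If the stiff phase lasts until reheating, $T_b$ is the reheating temperature up to a factor of order one.

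Eq. (4.5) implies $\tau\le A\,(T_b/M)^\delta$, with $A=KI(3+\delta)/4$. Thermal leptogenesis therefore requires

$$A^2\,M^{1-2\delta}\,T_b^{2\delta}\ge M_0.\tag{4.6}$$

The exponent of $M$ changes sign at $n=10$, so there are three cases.

- For $4<n<10$, the break frequency gives a lower bound on $M$.
- For $n=10$, the mass drops out and $T_b\ge M_0/A^2$.
- For $n>10$, the break frequency gives an upper bound on $M$. Together with $M\ge M_0$, this requires $T_b\ge M_0A^{-1/\delta}$.

| $n$ | $A$ | Necessary condition for any decay law |
|---|---|---|
| $6$ | $73$ | $M\gtrsim3\times10^{11}\ {\rm GeV}\ (1\ {\rm nHz}/f_b)$ |
| $10$ | $98$ | $f_b\gtrsim1.6$ mHz |
| $\infty$ | $187$ | $f_b\gtrsim0.08$ Hz and $M\lesssim9\times10^{10}\ {\rm GeV}\ (f_b/{\rm Hz})^2$ |

*Table 1: Consequences of Eq. (4.6) for $\tilde m=0.05$ eV. Other values follow from $A\propto\tilde m$.*

If only Eq. (3.17) is used, with $|\epsilon|\le\hat\epsilon M$, the condition becomes $2AM^{1-\delta}T_b^\delta\ge M_0$. For kination this gives $f_b\gtrsim0.04$ Hz, within a factor of two of the entry in Table 1.

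Specifying the decay law strengthens the limits. For the $n=6$ models of Ref. [9], Appendix B shows that thermal leptogenesis requires $f_b\gtrsim1.4$ mHz with fermionic decay and $f_b\gtrsim1$ Hz with bosonic decay, for any $M$. In both cases $\Omega_{\rm GW}h^2\lesssim2\times10^{-15}$ at frequencies up to 10 Hz. A signal of order $10^{-13}$ at LISA or the Einstein Telescope would thus exclude purely thermal leptogenesis in those models for $\tilde m\le0.05$ eV.

### 4.2 An upper bound on the peak

Suppose that $w\le2/3$ throughout. This includes all $n\le10$, with or without fragmentation. Then $B\ge B_Ix_I/x$, and Eq. (3.7) gives

$$M\tau^2\le\left[\frac{I(7/2)}4\right]^2K^2\,\frac{M}{B_Ix_I}=4.37\,K^2\,T_I\,B_I^{-5/4},\tag{4.7}$$

where we used $M/x_I=\bar T_I$. The RHN mass has cancelled. Thermal leptogenesis therefore requires

$$B_I\le\left(\frac{4.37\,K^2T_I}{M_0}\right)^{4/5},\tag{4.8}$$

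or, numerically,

$$\Omega_{\rm GW}(f_{\max})\,h^2\lesssim3.1\times10^{-8}\left(\frac{\tilde m}{0.05\ {\rm eV}}\right)^{8/5}\left(\frac r{0.036}\right)^{6/5}.\tag{4.9}$$

For comparison, dark radiation constrains $\int\Omega_{\rm GW}h^2\,d\ln f=5.6\times10^{-6}\,\Delta N_{\rm eff}$. For the $n=8$ power law and $\tilde m=0.05$ eV, Eq. (4.9) corresponds to $\Delta N_{\rm eff}\lesssim0.01$. This is about thirty times smaller than the Planck limit $\Delta N_{\rm eff}\lesssim0.3$ [1].

Eq. (4.8) is nearly saturated for $n=10$, as shown in Appendix A. It does rely on the quadratic bound: Eq. (3.17) alone does not improve on the dark radiation limit.

### 4.3 A lower bound on the tilt

If inflaton decay supplies the asymmetry, Eq. (3.16) works in the opposite direction. We normalize to $m_I=1.5\times10^{13}$ GeV and to $y_\phi=10^{-5}$, the order of the largest coupling that Ref. [9] treats as perturbative. The requirement $M\kappa_\phi\ge M_0$ becomes

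$$B_I^{3/4}\gtrsim\frac{2.7\times10^3}{C_n}\left(\frac{10^{-5}}{y_\phi}\right)^2\left(\frac{1.5\times10^{13}\,{\rm GeV}}{m_I}\right)\left(\frac{H_I}{4.7\times10^{13}\,{\rm GeV}}\right)^{1/2}.\tag{4.10}$$

At the reference values of $m_I$ and $H_I$, this has the following consequences.

- For $n=4$, with reheating above the electroweak scale, $B_I\le1$. Couplings $y_\phi\lesssim2.6\times10^{-4}$ then fail for every RHN mass and decay law.
- For $n=6$ and $y_\phi\le10^{-5}$, one needs $B_I\gtrsim2.2\times10^4$. Eq. (4.5) then gives $f_b\lesssim0.025$ Hz.

In the second case, the whole spectrum below $f_{\max}$ is bounded from below:

$$\Omega_{\rm GW}(f)\gtrsim\Omega_0\left(\frac f{0.025\ {\rm Hz}}\right)^{2/5}.\tag{4.11}$$

The blue tilt is then a necessary consequence of leptogenesis, and it must reach down to the decihertz band. The limit on $f_b$ scales as $y_\phi^6m_I^3/H_I$, so this conclusion is specific to small couplings.

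The required enhancement takes at least $\ln B_I/(2\delta)\simeq20$ e-folds of stiff expansion. Self-resonance drives $w$ towards $1/3$ [23]. If it ends the stiff phase sooner, the perturbative source (3.14) with $y_\phi\le10^{-5}$ cannot account for the baryon asymmetry.

## 5 Conclusion

We have shown that the inflationary GW spectrum constrains leptogenesis even when the inflaton decay law is unknown. Monotonicity of the entropy and $-1/3\le w\le1$ reduce the dependence on the cosmology to the single optical depth $\tau$ in Eq. (3.8), and $\tau$ is an integral over the spectrum. In weak washout the bound is optimal, so the largest efficiency compatible with a given blue spectrum is determined at leading order.

This turns the correlation illustrated at benchmark points in Ref. [9] into conditions that can exclude models. Thermal leptogenesis limits the blue tilt from above and relates the break frequency to the RHN mass. Leptogenesis from inflaton decay with a small coupling limits the tilt from below.

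The results concern hierarchical RHNs and the kinetic equations (3.1). Resonant CP violation, additional RHN sources and seesaw cancellations that make $\tilde m$ very large can evade or weaken the numerical limits. Thermal corrections to the CP asymmetry can replace the quadratic bound by the linear one, Eq. (3.17). Finding the optimal bound for the full relativistic kinetic equations remains open.

## Appendix A: Saturation of the thermal bound

Let $w\ge1/3$, so that $B\ge1$ and the expansion history can accommodate a bath at temperature $\bar T$. Take $\Delta=1$, meaning that all radiation is produced at $a_I$. The fermionic model of Ref. [9] approaches this history for $n>7$ and $x_I\to0$, since there $a^4\rho_R\propto1-(a_I/a)^{2(n-7)/(n+2)}$.

In Eq. (3.6), use $D\le\Gamma$ and $e^{-s}\ge1-s$ to obtain

$$\kappa_{\rm th}\ge2c\iint_{t<t'}W(t)W(t')\left[1-u(t')-\Gamma\,(t'-t)\right]dt\,dt'.\tag{A.1}$$

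The first two terms give $c\tau^2-c^2\tau^3/3$. For the third, $d(1/H)/dt\ge2$ implies $t'-t\le1/(2H(t'))$. Hence

$$c\tau^2\left(1-\frac{c\tau}3-\frac{\tau_2}\tau\right)\le\kappa_{\rm th}\le c\tau^2,\qquad\tau_2=\frac{K^2}4\int_{x_I}^\infty\frac{x^5K_1(x)}{B}\,dx.\tag{A.2}$$

At fixed $M$ and expansion history, both corrections are proportional to $K$. This proves the optimality stated in Sec. 3.1.

For a power law background with $x_I\ll1$ and $T_b\ll M$,

$$\frac{\tau_2}{\tau^2}=\frac{4I(5+2\delta)}{I(3+\delta)^2},$$

which is $16.7$ for $n=6$ and $22.0$ for $n=10$. In the latter case Eq. (4.7) also becomes an equality. Choosing $M=5\times10^{12}$ GeV and $\tilde m=0.05$ eV at the limit (4.8) gives $x_I\simeq0.14$ and $\tau\simeq0.011$. Eq. (A.2) then shows that the limit on $B_I$ is attained to within about 30%, provided that $\epsilon$ saturates Eq. (2.1).

For large $\tau$, consider kination, $H\propto x^{-3}$, with $x_I\to0$ and $M/T_b\to\infty$. Hold $\Delta$ constant until the RHNs have decayed, and release the remaining entropy when $\bar T\ll M$. In terms of $z$, the equations are those for $\Delta=1$, with $K$ replaced by $K\Delta$ and the abundances multiplied by $\Delta$. Therefore

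$$\kappa_{\rm th}=\Delta\,\kappa_{\rm ad}(\Delta\tau),\tag{A.3}$$

where $\kappa_{\rm ad}$ is the efficiency for $\Delta=1$, which is positive by Eq. (3.6). The choice $\Delta=1/\tau$ gives $\kappa_{\rm th}=\kappa_{\rm ad}(1)/\tau$. The power of $\tau$ in Eq. (3.13) thus cannot be improved.

## Appendix B: Bosonic and fermionic reheating

In the piecewise background of Ref. [9], $H\propto a^{-(2+\delta)}$ and $T\propto a^{-\xi}$ until $T=T_{\rm rh}=T_b$, and radiation dominates afterwards. The exponent is $\xi=3(n-1)/(2n+4)$ for fermionic decay and $\xi=3/(2n+4)$ for bosonic decay.

During reheating, $\Delta=(zT_{\rm rh}/M)^{3(1-\xi)/\xi}$ and $dt=dz/(\xi zH)$. The integrand of Eq. (3.9) is then

$$\sqrt\Delta\,W\,dt=\frac K{4\xi}\left(\frac M{T_{\rm rh}}\right)^2\left(\frac{zT_{\rm rh}}M\right)^{\nu}zK_1(z)\,dz,\qquad\nu=\frac{2+\delta+\frac32(1-\xi)}\xi.\tag{B.1}$$

After reheating, the same expression holds with $\xi=1$ and $\nu=2$. For $\xi\le1$ and $\nu\ge2$, extending Eq. (B.1) to all $z$ can only increase the integral. Thus

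$$\kappa_{\rm th}\le c\,A_\xi^2\left(\frac{T_{\rm rh}}M\right)^{2\nu-4},\qquad A_\xi=\frac{K\,I(1+\nu)}{4\xi}.\tag{B.2}$$

If $\nu\ge5/2$, the conditions $M\kappa_{\rm th}\ge M_0$ and $M\ge M_0$ imply

$$T_{\rm rh}\ge M_0\,A_\xi^{-1/(\nu-2)}.\tag{B.3}$$

For $n=6$ and $\tilde m=0.05$ eV, we find the following.

- Fermionic decay has $\xi=15/16$, $\nu=5/2$ and $A_\xi\simeq104$, so $T_{\rm rh}\gtrsim5.3\times10^4$ GeV.
- Bosonic decay has $\xi=3/16$, $\nu=37/2$ and $A_\xi\simeq9.7\times10^{18}$, so $T_{\rm rh}\gtrsim4\times10^7$ GeV.

Multiplying by $f_1$ gives the frequencies quoted in Sec. 4.1.
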